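# A short proof of the Dawson–Gorostiza–Li limit theorem for non-local branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawson, Gorostiza and Li proved that rescaled non-local branching particle systems converge to a non-local branching superprocess. We give a short, self-contained proof that also constructs the limit. We treat the limit equation as a perturbation of the particle equation, which obeys a stability estimate in which the branching rate cancels. This one estimate gives the a priori bound, existence, uniqueness and convergence. The proof applies to arbitrary offspring kernels and gives an explicit error bound.

## 1. The theorem and earlier proofs

Let $E$ be a Lusin space, that is, a Borel subset of a compact metric space $K$. Let $M(E)$ be the space of finite measures on $E$ with the weak topology. Write $B^+$ for the bounded non-negative Borel functions on $E$, $\|\cdot\|$ for the supremum norm, and $B_a=\{f\in B^+:\|f\|\le a\}$. Let $\xi$ be a right continuous strong Markov process in $E$ with transition semigroup $(P_t)$. Functions of $(t,x)$ are taken to be jointly Borel.

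For each $k\ge1$, let $Z^k$ be the following branching particle system. Particles move independently as $\xi$ and die at rate $\gamma_k\in B^+$. A particle dying at $x$ is replaced by a finite configuration with law $F_k(x,d\nu)$, whose mean size $m_k(x)$ is bounded in $x$. Put $X^k=Z^k/k$. Under $\mathbf E^k_\mu$, the initial configuration $Z^k_0$ is Poisson with intensity $k\mu$.

Dawson, Gorostiza and Li [DGL] take $\gamma_k=\alpha_k+\beta_k$, with two kinds of branching.

- At rate $\alpha_k(x)$, the offspring are placed at $x$, and their number has generating function $p_k(x,\cdot)$.
- At rate $\beta_k(x)$, a probability measure $\pi$ is drawn from a kernel $G(x,d\pi)$. The offspring are placed independently with law $\pi$, and their number has generating function $q_k(x,\pi,\cdot)$.

Set
$$\phi_k(x,z)=k\alpha_k(x)\big[p_k(x,1-z/k)-(1-z/k)\big],$$
$$\zeta_k(x,f)=\int k\big[1-q_k(x,\pi,1-\pi(f)/k)\big]\,G(x,d\pi).$$

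**Theorem A** ([DGL, Theorem 3.1], with the existence statements that precede it). *Assume that each $q_k(x,\pi,\cdot)$ has mean at most $1$ and that $\beta_k\to\beta\in B^+$ uniformly. Assume also that, for each $a$:*

- *$\zeta_k\to\zeta$ uniformly on $E\times B_a$;*
- *on $E\times[0,a]$, the sequence $\phi_k$ is uniformly Lipschitz in $z$ and converges uniformly to $\phi$.*

*Put*
$$\Psi(f)(x)=\phi(x,f(x))+\beta(x)\big[f(x)-\zeta(x,f)\big].\tag{1}$$
*Then the following hold.*

**(i)** *For each $f\in B^+$, the equation*
$$V_tf+\int_0^tP_{t-s}\Psi(V_sf)\,ds=P_tf\tag{2}$$
*has exactly one non-negative solution that is bounded on bounded time intervals.*

**(ii)** *There is a Markov process $(X_t,\mathbf E_\mu)$ in $M(E)$ whose transition semigroup is uniquely determined by*
$$\int e^{-\nu(f)}\,Q_t(\mu,d\nu)=e^{-\mu(V_tf)},\qquad f\in B^+.$$

**(iii)** *For all $\mu\in M(E)$, $0\le t_1<\dots<t_n$ and $a\ge0$,*
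$$\mathbf E^k_\mu e^{-\sum_iX^k_{t_i}(f_i)}\longrightarrow\mathbf E_\mu e^{-\sum_iX_{t_i}(f_i)}\quad\text{uniformly in }f_1,\dots,f_n\in B_a.$$

### Earlier proofs

The passage from particles to superprocesses goes back to Watanabe [W] and was developed by Dynkin [Dy1, Dy2] and Dawson [Da]. Le Gall [LG, Ch. II] gives a compact account for local branching. For Theorem A, the simplest route I know is the one outlined in [DGL] and developed in Li's monograph [L, Chs. 1, 2, 4]. It has five parts:

1. Lévy–Khintchine representations of $\phi$ and $\zeta$, which identify the limit mechanism.
2. A first-moment estimate, which bounds the solutions of the particle equations uniformly in $k$.
3. Existence, uniqueness and convergence for (2), using a Lipschitz constant of the mechanism on the ball found in part 2.
4. A continuity theorem for Laplace functionals, which produces $Q_t$.
5. An induction on the number of times.

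In [DGL], parts 2–5 and half of part 1 are referred to other sources.

There are two other approaches. Negative definite functions [F, BB] construct superprocesses, but do not by themselves give the particle limit. Poisson representations [KR] give particle limits through a Markov mapping theorem, under additional assumptions on the motion and the branching.

### What is new

Here part 1 disappears, parts 2 and 3 follow from the single estimate of Lemma 2, and part 5 amounts to summing that estimate. Part 4 is proved directly, without tightness. We need no moment equation, no convexity, no Lipschitz constant for $\Psi$, and no separation of local from non-local branching. The result, Theorem 1, has weaker hypotheses and a stronger conclusion than Theorem A.

Several ideas are borrowed. Constructing $V_t$ as a limit of particle equations is the plan of [Dy1, LG]. The shift by a constant $\lambda$ in Lemma 2 is the familiar uniformization device. In operator language it expresses quasi-accretivity, which is used for another branching problem in [BB]. For a fixed particle system, a Lipschitz bound governed by $\|\gamma_k\|\|m_k\|$ appears in [BL, Prop. 4.1], but that quantity generally diverges with $k$. Step 3 below uses the classical Stone–Weierstrass argument and Dynkin's idea of taking uniform limits of Laplace functionals; see [L, Ch. 1].

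The proof uses no result from these works. Its tools are Gronwall's inequality, the Stone–Weierstrass and Riesz theorems, monotone class arguments, Kolmogorov's extension theorem, and elementary facts about weak convergence.

## 2. A stronger statement

For $f\in B_k$ and a configuration $\nu=\sum_j\delta_{y_j}$, put $\Pi_f(\nu)=\prod_j(1-f(y_j)/k)$. Define
$$V^k_tf(x)=k\,\mathbf E\big[1-\Pi_f(Z^k_t)\mid Z^k_0=\delta_x\big],$$
$$H_kf(x)=k\int(1-\Pi_f(\nu))\,F_k(x,d\nu),\qquad \Psi_k(f)=\gamma_k\,(f-H_kf).$$
Both $V^k_t$ and $H_k$ map $B_k$ into itself and fix $0$. Independence of the particles and the Poisson formula give
$$\mathbf E\big[\Pi_f(Z^k_t)\mid Z^k_0=\nu\big]=\Pi_{V^k_tf}(\nu),\qquad \mathbf E^k_\mu\,\Pi_f(Z^k_0)=e^{-\mu(f)}.\tag{3}$$
The particle equation is
$$V^k_tf+\int_0^tP_{t-s}\Psi_k(V^k_sf)\,ds=P_tf.\tag{4}$$

This is equation (3.8) of [DGL], by which their theorem specifies the systems, with $k(1-e^{-f/k})$ renamed $f$. To recall its derivation, put $\rho(r,s)=\exp(-\int_r^s\gamma_k(\xi_u)\,du)$. Conditioning on the first death gives
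$$V^k_tf(x)=\mathbf E_x\Big[\rho(0,t)f(\xi_t)+\int_0^t\rho(0,s)\,(\gamma_kH_kV^k_{t-s}f)(\xi_s)\,ds\Big].$$
Substitute $\rho(0,s)=1-\int_0^s\gamma_k(\xi_r)\rho(r,s)\,dr$ in both terms. By Fubini's theorem and the Markov property at time $r$, the subtracted terms add up to $\int_0^tP_r(\gamma_kV^k_{t-r}f)(x)\,dr$. This gives (4).

**Theorem 1.** *Let the kernels $F_k$ be arbitrary, subject to two conditions.*

**(H1)** *There is $C\ge0$ such that $\gamma_k(m_k-1)\le C$ for all $k$.*

**(H2)** *There is a map $\Psi$ on $B^+$ such that, for every $R$,*
$$\varepsilon_k(R):=\sup_{f\in B_R}\|\Psi_k(f)-\Psi(f)\|\longrightarrow0\qquad(k\to\infty,\ k\ge R).$$

*Then (i), (ii) and (iii) hold. More precisely, if $0\le t_1<\dots<t_n\le T$, $f_i\in B^+$ and $e^{CT}\sum_i\|f_i\|\le R\le k$, then*
$$\Big|\mathbf E^k_\mu e^{-\sum_iX^k_{t_i}(f_i)}-\mathbf E_\mu e^{-\sum_iX_{t_i}(f_i)}\Big|\le\mu(E)\Big(\frac{R^2}{k}+Te^{CT}\varepsilon_k(R)\Big).\tag{5}$$

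**Theorem 1 implies Theorem A.** In the setting of Theorem A,
$$\Psi_k(f)(x)=\phi_k(x,f(x))+\beta_k(x)\big[f(x)-\zeta_k(x,f)\big],\qquad 0\le\zeta_k(x,f)\le\|f\|.$$
So (H2) holds with $\Psi$ given by (1). Since $q_k$ has mean at most $1$,
$$\gamma_k(x)(m_k(x)-1)\le\alpha_k(x)\big(p_k'(x,1-)-1\big)=-\partial_z\phi_k(x,0+).$$
So (H1) holds with $C$ the common Lipschitz constant of the $\phi_k$ on $E\times[0,1]$. ∎

## 3. Proof of Theorem 1

**Lemma 2.** *Let $g\in B_k$. Suppose that functions $w_t\in B_k$, $0\le t\le T$, satisfy*
$$w_t+\int_0^tP_{t-s}\big[\Psi_k(w_s)+r_s\big]\,ds=P_tw_0,\qquad\|r_s\|\le\varepsilon.$$
*Then, for $t\le T$,*
$$\|V^k_tg-w_t\|\le e^{Ct}\big(\|g-w_0\|+t\varepsilon\big).$$

*Proof.* Put $\lambda=\|\gamma_k\|$ and
$$J(f)=\lambda f-\Psi_k(f)=(\lambda-\gamma_k)f+\gamma_kH_kf.$$
For numbers in $[0,1]$ we have $|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$. Hence $|H_kf-H_k\tilde f|\le m_k\|f-\tilde f\|$ for $f,\tilde f\in B_k$. By (H1),
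$$|J(f)-J(\tilde f)|\le(\lambda-\gamma_k+\gamma_km_k)\|f-\tilde f\|\le(\lambda+C)\|f-\tilde f\|.\tag{6}$$

Let $d_s=V^k_sg-w_s$ and $h_s=\Psi_k(w_s)-\Psi_k(V^k_sg)+r_s$. Subtract the two equations at time $s\le t$ and apply $P_{t-s}$:
$$P_{t-s}d_s(x)=P_td_0(x)+\int_0^sP_{t-u}h_u(x)\,du.$$
This is absolutely continuous in $s$. Multiply it by $e^{\lambda s}$ and integrate the derivative over $[0,t]$:
$$e^{\lambda t}d_t=P_td_0+\int_0^te^{\lambda s}P_{t-s}(\lambda d_s+h_s)\,ds.$$
Now $\lambda d_s+h_s=J(V^k_sg)-J(w_s)+r_s$. By (6), the non-decreasing function $D(t)=\sup_{s\le t}e^{\lambda s}\|d_s\|$ therefore satisfies
$$D(t)\le\|d_0\|+\int_0^t\big[(\lambda+C)D(s)+\varepsilon e^{\lambda s}\big]\,ds.$$
Gronwall's inequality gives $D(t)\le e^{(\lambda+C)t}\big(\|d_0\|+\varepsilon\int_0^te^{-Cs}ds\big)$. On dividing by $e^{\lambda t}$, the rate $\lambda$ cancels and the claim follows. ∎

### Step 1. The limit equation

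Fix $f\in B^+$ and $T$. We apply Lemma 2 to three choices of $w$.

*Take $w=0$.* This gives $\|V^k_tf\|\le e^{Ct}\|f\|$ for $k\ge\|f\|$.

*Take $w=V^jf$*, where $j,k\ge R:=e^{CT}\|f\|$. Then $w_s\in B_R$ and $r_s=\Psi_j(w_s)-\Psi_k(w_s)$, so
$$\|V^k_tf-V^j_tf\|\le Te^{CT}\big(\varepsilon_j(R)+\varepsilon_k(R)\big),\qquad t\le T.$$
Thus $V^k_tf$ converges uniformly on $[0,T]\times E$ to some $V_tf\ge0$, and $\|V_tf\|\le e^{Ct}\|f\|$. On $B_R$ the map $\Psi$ is a uniform limit of the maps $\Psi_k$, so it inherits their continuity and, like them, preserves joint measurability. Letting $k\to\infty$ in (4) gives (2).

*Take for $w$ any non-negative solution of (2)*, and now let $R$ be any bound for it on $[0,T]$. For $k\ge R$ we have $r_s=\Psi(w_s)-\Psi_k(w_s)$, so
$$\|V^k_tg-w_t\|\le e^{Ct}\big(\|g-f\|+t\varepsilon_k(R)\big).$$
Putting $g=f$ and letting $k\to\infty$ shows that $w_t=V_tf$. This proves (i), together with
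$$\|V^k_tg-V_tf\|\le e^{Ct}\big(\|g-f\|+t\varepsilon_k(R)\big)\qquad\text{if }g\in B_k,\ \ e^{Ct}\|f\|\le R\le k.\tag{7}$$
Since $t\mapsto V_{t+s}f$ solves (2) with initial value $V_sf$, uniqueness also gives $V_{t+s}=V_tV_s$.

### Step 2. Several times

Take $t_i,f_i,R,k$ as in Theorem 1, and put $t_0=0$ and $s_i=t_i-t_{i-1}$. Starting from $v_{n+1}=v^k_{n+1}=0$, define backwards
$$v_i=V_{s_i}(f_i+v_{i+1}),\qquad v^k_i=V^k_{s_i}g_i,\qquad g_i=k-e^{-f_i/k}(k-v^k_{i+1})\in B_k.$$
The function $g_i$ is chosen so that $e^{-\nu(f_i)/k}\,\Pi_{v^k_{i+1}}(\nu)=\Pi_{g_i}(\nu)$. Conditioning successively at $t_{n-1},\dots,t_0$ and using (3), we get
$$\mathbf E^k_\mu e^{-\sum_iX^k_{t_i}(f_i)}=e^{-\mu(v^k_1)}.$$

Let $\Delta_i=\|v^k_i-v_i\|$. The bound $\|V_tf\|\le e^{Ct}\|f\|$ and backward induction give
$$e^{Cs_i}\big(\|f_i\|+\|v_{i+1}\|\big)\le e^{C(T-t_{i-1})}\sum_{j\ge i}\|f_j\|\le R.$$
Also,
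$$g_i-f_i-v_{i+1}=e^{-f_i/k}(v^k_{i+1}-v_{i+1})-(1-e^{-f_i/k})v_{i+1}-\big[f_i-k(1-e^{-f_i/k})\big].$$
The three terms have norms at most $\Delta_{i+1}$, $\|f_i\|\|v_{i+1}\|/k$ and $\|f_i\|^2/(2k)$. So (7) yields
$$\Delta_i\le e^{Cs_i}\big(\Delta_{i+1}+R\|f_i\|/k+s_i\varepsilon_k(R)\big).$$
Iterating from $\Delta_{n+1}=0$ gives $\Delta_1\le R^2/k+Te^{CT}\varepsilon_k(R)$. Hence
$$\Big|\mathbf E^k_\mu e^{-\sum_iX^k_{t_i}(f_i)}-e^{-\mu(v_1)}\Big|\le\mu(E)\Big(\frac{R^2}{k}+Te^{CT}\varepsilon_k(R)\Big).\tag{8}$$

### Step 3. The limit process

Fix $\mu$ and $t$, and regard $M(E)$ as the subspace $\{\nu:\nu(K\setminus E)=0\}$ of $M(K)$. For bounded Borel $f\ge0$ on $K$, put
$$e_f(\nu)=e^{-\nu(f)},\qquad L_k(f)=\mathbf E^k_\mu\,e_f(X^k_t),\qquad L(f)=e^{-\mu(V_t(f|_E))}.$$
By (8) with $n=1$, $L_k\to L$ uniformly on each set $\{\|f\|\le a\}$. Each $L_k$ is continuous under bounded pointwise convergence of sequences, and therefore so is $L$.

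The space $M(K)$ is locally compact, and the sets $\{\nu(K)\le c\}$ are compact. The functions $e_f$ with $f$ continuous and strictly positive therefore lie in $C_0(M(K))$. They are closed under multiplication, separate points and vanish nowhere. By Stone–Weierstrass, their span is dense.

It follows that $\lim_k\mathbf E^k_\mu\Phi(X^k_t)$ exists for every $\Phi\in C_0(M(K))$. The limit is a positive linear functional of norm at most $1$. By the Riesz theorem it is given by a finite measure $Q$, and
$$\int e_f\,dQ=L(f)\tag{9}$$
for continuous $f>0$.

Consider the bounded Borel $f$ on $K$ for which (9) holds with $|f|$ in place of $f$. This class is closed under bounded pointwise limits. It contains every continuous $f$, as one sees by using $|f|+1/j$. So it contains every bounded Borel function, and (9) holds for all bounded Borel $f\ge0$. Recall that $V_t0=0$. Taking $f=0$ shows that $Q$ is a probability measure, and taking $f=1_{K\setminus E}$ shows that it is carried by $M(E)$. Set $Q_t(\mu,\cdot)=Q$, so that
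$$Q_te_f=e_{V_tf},\qquad f\in B^+.$$

The functions $e_f$, $f\in B^+$, form a multiplicative class that generates the Borel $\sigma$-field of $M(E)$. By the monotone class theorem, the last identity determines $Q_t(\mu,\cdot)$, makes it measurable in $\mu$, and turns $V_{t+s}=V_tV_s$ into the Chapman–Kolmogorov equation. Since $M(E)$ is a standard Borel space, Kolmogorov's extension theorem gives the process $X$. This proves (ii).

Finally, conditioning successively at $t_{n-1},\dots,t_0$ gives $\mathbf E_\mu e^{-\sum_iX_{t_i}(f_i)}=e^{-\mu(v_1)}$. Thus (8) is (5). Taking $T=t_n$ and $R=nae^{CT}$ gives (iii). This completes the proofs of Theorem 1 and Theorem A. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

**Weak convergence.** The density argument of Step 3, applied on $M(K)^n$, shows that the laws of $(X^k_{t_1},\dots,X^k_{t_n})$ converge vaguely to that of $(X_{t_1},\dots,X_{t_n})$. All these laws are probability measures carried by $M(E)^n$, so they converge weakly on $M(E)^n$.

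**Every mechanism of [DGL] is covered.** The superprocesses in [DGL] have mechanism (1), with $\beta\in B^+$ and
$$\phi(x,z)=b(x)z+c(x)z^2+\int_0^\infty(e^{-zu}-1+zu)\,\Lambda(x,du),$$
$$\zeta(x,f)=\eta(x,f)+\int(1-e^{-\nu(f)})\,\Gamma(x,d\nu).$$
Here $b$, $c\ge0$ and $\int(u\wedge u^2)\Lambda(\cdot,du)$ are bounded, and the kernels $\eta,\Gamma$ satisfy $\eta(x,E)+\int\nu(E)\Gamma(x,d\nu)\le1$. That every limit in Theorem A has this form is a separate statement of [DGL], which we neither use nor reprove. The following standard choice of particles shows that Theorem 1 constructs all of these superprocesses.

For local branching, put
$$\phi_k(x,z)=\phi(x,z)+\frac{\|b\|z^2}{k},\qquad\alpha_k=1+\sup_x|\partial_z\phi_k(x,k)|,\qquad p_k(x,s)=s+\frac{\phi_k(x,k(1-s))}{k\alpha_k}.$$
The function $p_k(x,\cdot)$ is analytic for $|s|<1$. Its Taylor coefficients are non-negative, because $\phi_k(x,k)\ge0$, $\partial_z\phi_k(x,k)\le\alpha_k$, and $(-1)^j\partial_z^j\phi_k(x,k)\ge0$ for $j\ge2$. Since $p_k(x,1-)=1$, it is a generating function, with mean $1-b(x)/\alpha_k$.

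For non-local branching, use the rate $\beta$. On non-empty configurations, let the offspring law be
$$\int\eta(x,dy)\,\delta_{\delta_y}+\frac1k\int\Gamma(x,d\nu)\,\mathrm{Poisson}(k\nu).$$
The mean number of offspring is $\eta(x,E)+\int\nu(E)\Gamma(x,d\nu)\le1$, so the mass on non-empty configurations is also at most $1$. Give the remaining mass to the empty configuration. The integral of $k(1-\Pi_f)$ under this law is exactly $\zeta(x,f)$.

Thus (H1) holds with $C=\|b^-\|$, and (H2) holds with $\varepsilon_k(R)=\|b\|R^2/k$. The superprocess exists, and the error in (5) is at most
$$\mu(E)\big(1+\|b\|Te^{CT}\big)\frac{R^2}{k}.$$
The order $1/k$ cannot be improved. For $n=1$, $t_1=0$ and $\mu(f^2)>0$, the error is asymptotic to $e^{-\mu(f)}\mu(f^2)/(2k)$.
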